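\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newenvironment{proof}{{\par\noindent\bf Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{{\bf Z}}
\title{On a theorem of Glebsky, Gordon and Rubio\\
about approximation by finite quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Glebsky, Gordon and Rubio, the locally compact groups that
can be approximated by finite quasigroups (Latin squares) are exactly the
unimodular ones. We give a short elementary proof of both implications.
It needs neither nonstandard analysis nor any matching theorem.
\end{abstract}

\section{Introduction}

The subject of this paper is the main result of \cite{GGR}.

\begin{Th}\label{main}
For a locally compact group $G$, approximability by finite quasigroups is
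equivalent to unimodularity.
\end{Th}

Let us recall the definitions. A partial operation $\circ$ makes a finite
set $Q$ a {\it partial quasigroup} if, in a relation $x\circ y=z$, any two
of the three elements determine the third. If the operation is defined
everywhere, then $Q$ is a {\it quasigroup}, and its table is a Latin square.
Let $C\subseteq G$ be compact and let $U$ be a neighborhood of the unit $e$.
An injection $\alpha:Q\to G$ is a {\it $(C,U)$-approximation} if
\begin{itemize}
\item[(i)] $C\subseteq\alpha(Q)U$;
\item[(ii)] whenever $\alpha(x)$, $\alpha(y)$ and $\alpha(x)\alpha(y)$ lie
in $C$, the product $x\circ y$ is defined and
$\alpha(x\circ y)\in\alpha(x)\alpha(y)U$.
\end{itemize}
The group $G$ is {\it approximable by finite quasigroups} if for all $C$ and
$U$ it has a $(C,U)$-approximation in which $Q$ is a finite quasigroup
\cite[Definition~2]{GG}. We treat the two implications separately.

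\begin{Prop}\label{nec}
If $G$ is unimodular, then it is approximable by finite quasigroups.
\end{Prop}

\begin{Prop}\label{suf}
If $G$ is approximable by finite quasigroups, then it is unimodular.
\end{Prop}

Glebsky and Gordon \cite{GG} obtained Proposition~\ref{suf} by building an
invariant integral from a hyperfinite approximation. They also settled the
discrete case of Proposition~\ref{nec}. The proof of the remaining case in
\cite{GGR} has two difficult steps. The first is a partition of a large
compact set into small parts of equal measure. It rests on Rado's version of
the Marriage Lemma, optimal grids and nonstandard analysis. The second is
the passage from a three-index matrix to a partial quasigroup. It rests on
an extension \cite{GR} of Hilton's theorem on outline Latin squares
\cite{Hil}.

We keep the plan of \cite{GGR}. In particular, the matrix (\ref{w}), the use
of cosets of an open subgroup and the final completion of a partial
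quasigroup come from there, and the passage to an integer matrix comes from
\cite{GR}. The simplification is that each difficult step is replaced by one
explicit formula, (\ref{cut}) and (\ref{rule}) respectively, and that
Proposition~\ref{suf} is reduced to one double count. Formula (\ref{cut}) is
related to the equal measure partitions built along a spanning tree by
Gigante and Leopardi \cite{GL}. Formula (\ref{rule}) is in the spirit of the
block spreading of Wilson and Blanchard in design theory \cite{Wil,Bl}. The
double count adapts the usual Fubini argument for the uniqueness of Haar
measure. The variant for loops sketched at the end of \cite{GGR} is not
considered here.

We use only the basic properties of Haar measure, Fubini's theorem for
bounded Borel functions that vanish outside a compact set \cite{HR}, and
Dirichlet's pigeonhole theorem, which is stated in Section~\ref{s-latin}.
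Groups are Hausdorff, and all neighborhoods are neighborhoods of $e$. For
any compact $C$ and any neighborhood $U$ there is a compact symmetric
neighborhood $W\subseteq U$ with
\begin{equation}\label{W}
WcW^2\subseteq cU\quad\mbox{for all } c\in C,
\end{equation}
because the continuous map $(c,u,v,v')\mapsto c^{-1}ucvv'$ equals $e$ on the
compact set $C\times\{e\}^3$.

\section{A proof of Proposition \ref{nec} for a compact group}

In this section we approximate an arbitrary unimodular group by partial
quasigroups. For a compact group this will already be enough. We need two
theorems, whose proofs occupy the next two sections. In the first one a
partition of unity takes the place of a partition into sets.

\begin{Th}\label{partition}
Let $D$ be a nonempty compact subset of a locally compact group $G$ and let
$W$ be a neighborhood. Then there are a left Haar measure $\nu$ and Borel
functions $f_1,\dots,f_n\ge0$ such that, with $P_i=\{g\mid f_i(g)>0\}$,
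\begin{enumerate}
\item $\int f_i\,d\nu=1$ for every $i$;
\item $\sum_if_i\le1$ on $G$, with equality on $D$;
\item $P_i\subseteq gW$ for every $i$ and every $g\in P_i$.
\end{enumerate}
\end{Th}

A {\it line} in $\{1,\dots,n\}^3$ is obtained by fixing two indices and
letting the third vary.

\begin{Th}\label{latin}
Let $(w_{ijk})$ be a nonnegative $n\times n\times n$ matrix whose sum along
every line is at most $1$. Then there is a finite partial quasigroup $Q$,
partitioned into nonempty sets $Q_1,\dots,Q_n$, such that for all
$x\in Q_i$ and $y\in Q_j$
\begin{enumerate}
\item if $\sum_kw_{ijk}=1$, then $x\circ y$ is defined;
\item if $x\circ y\in Q_k$, then $w_{ijk}>0$.
\end{enumerate}
\end{Th}

\begin{Lm}\label{partial}
For all $C$ and $U$, a unimodular group $G$ has a $(C,U)$-approximation by a
finite partial quasigroup.
\end{Lm}

\begin{proof}
We may assume that $C\ne\emptyset$ and that $U$ is compact. If $G$ is
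discrete, take $Q=C$, let $\alpha$ be the inclusion, and put $x\circ y=xy$
whenever $xy\in C$.

Let $G$ be non-discrete. Choose $W$ as in (\ref{W}), apply
Theorem~\ref{partition} to $D=CU$ and $W$, and put
\begin{equation}\label{w}
w_{ijk}=\iint f_i(g)f_j(h)f_k(gh)\,d\nu(g)\,d\nu(h).
\end{equation}
Summation over one index replaces the corresponding factor by a function
that is at most $1$. The product of the other two factors has integral $1$:
this is clear for $f_i(g)f_j(h)$, it follows from the left invariance of
$\nu$ for $f_i(g)f_k(gh)$, and from the right invariance for
$f_j(h)f_k(gh)$. So every line sum is at most $1$. Moreover,
$\sum_kw_{ijk}=1$ if $P_iP_j\subseteq D$.

Let $Q$ be given by Theorem~\ref{latin}. Each $P_i$ has positive measure and
$G$ is non-discrete, so each $P_i$ is infinite. Hence there is an injection
$\alpha:Q\to G$ with $\alpha(Q_i)\subseteq P_i$ for all $i$.

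Every point of $C$ lies in some $P_i$, and
$P_i\subseteq\alpha(x)W\subseteq\alpha(x)U$ for $x\in Q_i$. This gives (i).
To check (ii), let $x\in Q_i$ and $y\in Q_j$, and suppose that
$a=\alpha(x)$, $b=\alpha(y)$ and $ab$ lie in $C$. By (\ref{W}),
$$
P_iP_j\subseteq P_iP_jW\subseteq aWbW^2\subseteq abU\subseteq D.
$$
Therefore $x\circ y$ is defined and belongs to some $Q_k$ with $w_{ijk}>0$.
By (\ref{w}) the set $P_k$ contains a point of $P_iP_j$, and so
$\alpha(x\circ y)\in P_k\subseteq P_iP_jW\subseteq abU$.
\end{proof}

If $G$ is compact, it suffices to consider $C=G$. Then by (ii) the operation
in Lemma~\ref{partial} is defined everywhere, so $Q$ is a quasigroup. This
proves Proposition~\ref{nec} for compact groups.

\section{Proof of Theorem \ref{partition}}

We arrange an ordinary partition of unity along a chain, and then cut the
chain into pieces of equal mass.

Fix an open, symmetric, relatively compact neighborhood $V$ with
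$V^3\subseteq W$. The subgroup $\Gamma=\bigcup_{r\ge1}V^r$ is open, and
hence closed. It is enough to treat the case $D\subseteq\Gamma$, using
functions that vanish outside $\Gamma$. Indeed, an arbitrary $D$ meets only
finitely many distinct cosets $c_1\Gamma,\dots,c_p\Gamma$. Take functions
$f_i$ for the compact set $\Gamma\cap\bigcup_sc_s^{-1}D$. Since the cosets
are disjoint, the family of all translates $g\mapsto f_i(c_s^{-1}g)$ has
properties 1--3 for $D$.

So let $D\subseteq\Gamma$. Cover $D$ by finitely many sets $hV$ with
$h\in\Gamma$, and join their centers $h$ one after another by steps from
$V$. We get a sequence $h_1,\dots,h_r$ in $\Gamma$, possibly with
repetitions, such that
$$
h_{t+1}\in h_tV\quad(t<r),\qquad
D\subseteq K:=h_1V\cup\dots\cup h_rV\subseteq\Gamma.
$$
Let $\varphi_t=\chi_{h_tV}/\sum_s\chi_{h_sV}$ on $K$ and $\varphi_t=0$
outside $K$, where $\chi$ denotes a characteristic function. Then
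$\sum_t\varphi_t=\chi_K$, and the numbers $l_t=\int\varphi_t\,d\nu$ are
positive and finite for any left Haar measure $\nu$. Multiply $\nu$ by a
large constant so that all $l_t\ge1$ and $n=l_1+\dots+l_r$ is an integer.

Divide $[0,n)$ in two ways: into consecutive half-open intervals
$I_1,\dots,I_r$ of lengths $l_1,\dots,l_r$, and into the unit intervals
$J_i=[i-1,i)$. Writing $|\cdot|$ for length, put
\begin{equation}\label{cut}
f_i=\sum_{t=1}^r\frac{|J_i\cap I_t|}{l_t}\,\varphi_t,\qquad i=1,\dots,n.
\end{equation}
Then $\int f_i\,d\nu=|J_i|=1$ and $\sum_if_i=\sum_t\varphi_t=\chi_K$, which
gives properties 1 and 2. As all $l_t\ge1$, the interval $J_i$ meets either
one interval $I_t$ or two consecutive ones. So $P_i$ is contained in a set
$h_tV$ or $h_tV\cup h_{t+1}V$. In both cases
$P_i^{-1}P_i\subseteq V^3\subseteq W$, which is property 3. \hfill$\Box$

\section{Proof of Theorem \ref{latin}}\label{s-latin}

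Dirichlet's theorem \cite[Theorem~201]{HW} says that, given finitely many
real numbers and $\varepsilon>0$, there is an integer $m\ge1$ whose product
with each of them differs from an integer by less than $\varepsilon$. Choose
in this way $m$ and integers $a_{ijk}$ with
$$
|a_{ijk}-mw_{ijk}|<1/n .
$$
Then $a_{ijk}\ge0$, and $a_{ijk}=0$ if $w_{ijk}=0$. Along any line the sums
of $a$ and of $mw$ differ by less than $1$. So each line sum of $a$ is at
most $m$, and it equals $m$ if the corresponding sum of $w$ is $1$.

Place $a_{ijk}$ tokens at the point $(i,j,k)$. In each line, independently
of the other lines, label the tokens by distinct elements of
$\Z_m=\Z/m\Z$. A token $t$ at $(i,j,k)$ thus gets three labels:
$\lambda(t)$ from the line $(i,j,\cdot)$, $\mu(t)$ from the line
$(\cdot,j,k)$, and $\rho(t)$ from the line $(i,\cdot,k)$.

Let $Q_i=\{i\}\times\Z_m\times\Z_m$ and $Q=\bigcup_iQ_i$. For
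$x=(i,x_1,x_2)$, $y=(j,y_1,y_2)$ and $z=(k,z_1,z_2)$, declare that
$x\circ y=z$ iff there is a token $t$ at $(i,j,k)$ with
\begin{equation}\label{rule}
x_1+y_2=\lambda(t),\qquad y_1+z_2=\mu(t),\qquad z_1+x_2=\rho(t).
\end{equation}

Suppose that $x$ and $y$ are given. The first equation holds for at most one
token $t$ of the line $(i,j,\cdot)$, and for exactly one if this line has
$m$ tokens. The position of $t$ gives $k$, and the other two equations then
have exactly one solution $z_1,z_2$. So there is at most one $z$, and there
is one if $\sum_kw_{ijk}=1$.

The system (\ref{rule}) keeps its form when $x,y,z$ are permuted cyclically.
Hence, in the same way, $y$ and $z$ determine $x$, and $z$ and $x$ determine
$y$. Thus $Q$ is a partial quasigroup with property 1. Property 2 holds
because there are no tokens where $w_{ijk}=0$. \hfill$\Box$

\section{Proof of Proposition \ref{nec} in the general case}

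For a non-compact group the undefined products have to be filled in. The
following lemma is due to Evans \cite{Ev}. We include a direct proof by
switching $2\times2$ subsquares in the table of an elementary abelian
$2$-group, a familiar device in the theory of Latin squares (compare
\cite{DY}).

\begin{Lm}\label{evans}
The operation of a finite partial quasigroup $Q$ extends to a quasigroup
operation on some finite set $Q'\supseteq Q$.
\end{Lm}

\begin{proof}
Let $A$ be the vector space over $\Z_2$ with basis $Q\times\{1,2,3\}$. Its
addition table is a Latin square. To a relation $x\circ y=z$ of $Q$ assign
the basis vectors $a=(x,1)$, $b=(y,2)$, $c=(z,3)$ and the subsquare
$$
\begin{array}{c|cc}
+&b&a+c\\ \hline
a&a+b&c\\
b+c&c&a+b
\end{array}
$$
For each of its four cells, the row and column labels together involve at
least two of $a,b,c$ and no other basis vector. Since any two of $x,y,z$
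determine the third, different relations have disjoint subsquares.

Interchange the two symbols in each of these subsquares. The result is again
a Latin square, and it has the symbol $(z,3)$ in row $(x,1)$ and column
$(y,2)$ whenever $x\circ y=z$. Take a set $Q'\supseteq Q$ with $|Q'|=|A|$.
Rename the rows, the columns and the symbols by three bijections $A\to Q'$,
the $s$-th of which sends $(x,s)$ to $x$ for all $x\in Q$. This gives the
table of the required operation.
\end{proof}

Now let $G$ be unimodular and non-compact. Take a $(C,U)$-approximation
$\alpha:Q\to G$ from Lemma~\ref{partial} and a quasigroup $Q'\supseteq Q$
from Lemma~\ref{evans}. The set $G\setminus(C\cup\alpha(Q))$ is infinite, so
we can extend $\alpha$ to an injection of $Q'$ that sends $Q'\setminus Q$
outside $C$. Condition (i) remains true, and (ii) imposes nothing on the new
elements. Proposition~\ref{nec} is proved. \hfill$\Box$

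\section{Proof of Proposition \ref{suf}}

Let $\nu$ be a left Haar measure, $B$ a nonempty compact set and $V$ a
compact symmetric neighborhood. Put $E=BV^2$. We shall show that
$\nu(B)\le\nu(E^{-1})$.

Let $L=\{e\}\cup E\cup E^{-1}\cup BE$. By (\ref{W}) there is a compact
symmetric neighborhood $W\subseteq V$ with $WcW^2\subseteq cV$ for all
$c\in L$. Take an $((LW)^2,W)$-approximation $\alpha:Q\to G$ by a finite
quasigroup, and write $N(X)=|\alpha^{-1}(X)|$ for $X\subseteq G$.

Let $g\in L$. By (i) there is $p\in Q$ with $\alpha(p)\in gW$. In
particular, taking $g\in B$ we see that $N(BV)>0$. If $\alpha(x)\in L$, then
(ii) gives
$$
\alpha(p\circ x)\in gW\alpha(x)W\subseteq g\alpha(x)V,\qquad
\alpha(x\circ p)\in\alpha(x)gW^2\subseteq\alpha(x)gV.
$$
The maps $x\mapsto p\circ x$ and $x\mapsto x\circ p$ are injective.
Therefore (compare \cite[Section~5]{GG})
$$
N(X)\le N(gXV),\qquad N(X)\le N(XgV)\qquad(g\in L,\ X\subseteq L).
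$$
The first inequality gives $N(BV)\le N(gE)$ for $g\in B$. The second gives
$N(Bh^{-1})\le N(BV)$ for $h\in E^{-1}$. Hence, by the left invariance of
$\nu$,
\begin{align*}
\nu(B)\,N(BV)&\le\int_BN(gE)\,d\nu(g)
 =\sum_{q\in Q}\nu\bigl(B\cap\alpha(q)E^{-1}\bigr)\\
&=\sum_{q\in Q}\nu\bigl(\alpha(q)^{-1}B\cap E^{-1}\bigr)
 =\int_{E^{-1}}N(Bh^{-1})\,d\nu(h)\le\nu(E^{-1})\,N(BV).
\end{align*}
Dividing by $N(BV)$ we get $\nu(B)\le\nu(E^{-1})=\nu(V^2B^{-1})$.

Any open set containing $B^{-1}$ contains $V^2B^{-1}$ for small $V$, so
$\nu(B)\le\nu(B^{-1})$ by outer regularity. Applying this also to $B^{-1}$,
we obtain $\nu(B)=\nu(B^{-1})$ for every compact $B$. Consequently
$$
\nu(Bg)=\nu(g^{-1}B^{-1})=\nu(B^{-1})=\nu(B)
$$
for all compact $B$ and all $g\in G$, and $G$ is unimodular. This proves
Proposition~\ref{suf} and, with it, Theorem~\ref{main}. \hfill$\Box$

\end{document}
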